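\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\renewcommand{\O}{\mathrm{O}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\K}{\mathbf{K}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\defect}{\operatorname{def}}
\newcommand{\lin}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
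\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Multiple flag ind-varieties]{Multiple flag ind-varieties of locally reductive ind-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\G$ be an arbitrary direct limit of connected reductive complex algebraic groups. We determine when $\G$ has a flag ind-variety $\X=\G/\P$ with finitely many orbits on $\X^4$. This is impossible for algebraic groups and for the classical ind-groups. We show that it is possible precisely when $\G$ is not of diagonal type. Every such $\G$ acts infinitely transitively on one and the same flag ind-variety, and every conceivable pattern of finiteness occurs among the products of its flag ind-varieties. For simple ind-groups of diagonal type, we classify the flag ind-varieties with finitely many orbits on $\X^2$ and on $\X^3$. Finally, the finitary ind-groups are the only simple ones which have infinitely many orbits on every product of four flag ind-varieties.
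\end{abstract}

\keywords{Locally reductive ind-groups; diagonal Lie algebras; multiple flag varieties; multiple transitivity}
\subjclass[2020]{14L30; 14M15; 17B65; 22E65}

\maketitle

\section*{Introduction}

A reductive algebraic group $G$ has finitely many orbits on a product of two flag varieties, and it is a classical problem to decide for which longer products this remains true. The answer for classical groups is due to Magyar--Weyman--Zelevinsky \cite{MWZ1,MWZ2} and Matsuki \cite{Ma1,Ma2}; see \cite{BDEK} for type $F_4$, and \cite{FN} for recent work on a related problem. All these lists stop at three factors. When the factors are equal there is a uniform reason: four points on a suitable rational curve in $G/P$ have a cross-ratio \cite[Proposition~2]{De}. In the same vein, no algebraic group acts $4$-transitively on a variety of positive dimension \cite{Kn}.

Fresse and Penkov \cite{FP1} carried the problem over to infinite dimension, and solved it for splitting parabolic subgroups of $\GL(\infty)$, $\O(\infty)$, and $\Sp(\infty)$. Finiteness becomes harder to achieve there. It may fail for two factors, and it always fails for four, because distinct orbits never merge along the direct limit.

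These three groups belong to the much larger class of locally reductive ind-groups, whose flag ind-varieties are considered in \cite{DPW} and \cite{FP2}. This class contains the diagonal ind-groups, such as $\SL(2^\infty)$, for which a classification is available in the locally simple case \cite{BZ}. It also contains the limits of arbitrary chains of embeddings, for which no classification is known.

In the present paper we study the orbit problem for all locally reductive ind-groups. The main result, Theorem \ref{T1}, is a dichotomy. If $\G$ is of diagonal type, then a cross-ratio survives for every nontrivial action on an ind-variety $\X$, so there are uncountably many orbits on $\X^4$. In all other cases $\G$ has a flag ind-variety on which it is $\ell$-transitive for every $\ell$.

We then describe both sides. If $\G$ is not of diagonal type, the infinitely transitive flag ind-variety can be chosen independently of $\G$, and the orbits of its subschemes are the isomorphism classes of polarized projective schemes (Theorem \ref{T2}). Moreover, the orbits on products of flag ind-varieties can be prescribed with great freedom (Theorem \ref{T3}). As a result, finiteness obeys no rule apart from passing to subproducts. If $\G$ is simple and of diagonal type, the situation is rigid: a flag ind-variety with a finite Bruhat decomposition is a product of those found in \cite{FP1}, with the same orbits on all powers (Theorem \ref{T4}). Finally, for products of distinct factors, the bound $\ell\leq3$ characterizes the finitary groups among all simple ones (Theorem \ref{T5}).

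The main tool is a branching statement, Lemma \ref{L-key}. Roughly, it says that outside diagonal type every representation eventually appears in a natural representation, up to a tensor factor. It is close in spirit to the theorem of Penkov and Petukhov \cite{PP} on ideals in enveloping algebras of non-diagonal locally simple Lie algebras, but our proof is independent of theirs. The link between diagonal embeddings and ad-nilpotent elements comes from work of Baranov--Rowley \cite{BR} and Hennig \cite{He}. Limits of nonlinear embeddings of projective spaces and Grassmannians appear in \cite{DoP}. Our inductive constructions follow the pattern of Fra\"{\i}ss\'e limits in model theory.

\section{Statement of main results}
\label{S1}

\subsection{Locally reductive ind-groups}
We work over $\C$, and $\N=\{0,1,2,\ldots\}$. A {\em locally reductive ind-group} is the union $\G=\bigcup_{n}G_n$ of a chain of closed embeddings of connected reductive algebraic groups. Its Lie algebra is $\g=\bigcup_n\g_n$. By an {\em exhaustion} we mean any chain of connected reductive algebraic subgroups with union $\G$. Since $\C$ is uncountable, each term of an exhaustion is contained in some term of any other.

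An element $e$ of a Lie algebra is {\em ad-nilpotent} if $(\ad e)^k=0$ on the whole algebra for some $k$.

\begin{definition}
We say that $\G$ is {\em of diagonal type} if every nonzero quotient of $\g$ contains a nonzero ad-nilpotent element.
\end{definition}

We call $\G$ {\em simple} if $\g$ is simple and infinite dimensional, and {\em finitary} if $\g$ is $\mathfrak{sl}(\infty)$, $\mathfrak{so}(\infty)$, or $\mathfrak{sp}(\infty)$. For simple $\G$, the definition agrees with the usual one: diagonal type means that $\G$ is exhausted by products of classical groups, in such a way that natural representations restrict to sums of natural and trivial ones (see Lemma \ref{L-diag}).

\begin{example}
Reductive algebraic groups and finitary ind-groups are of diagonal type. So is the limit $\SL(2^\infty)$ of the embeddings $g\mapsto\mathrm{diag}(g,g)$. The limit of the groups $\SL(V_n)$, where $V_1=\C^2$ and $V_{n+1}=V_n\oplus\Sym^2V_n$, is simple and not of diagonal type. Indeed, the largest Jordan block of a nonzero nilpotent element grows at each step.
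\end{example}

\subsection{Flag ind-varieties}
A subgroup $\P\subsetneq\G$ is {\em parabolic} if there is an exhaustion, called {\em adapted} to $\P$, such that $P_n:=\P\cap G_n$ is parabolic in $G_n$ for all $n$. The ind-variety $\G/\P=\bigcup_nG_n/P_n$ is then a {\em flag ind-variety} of $\G$. Note that it is never a point. A product of flag ind-varieties is {\em of finite type} if it has finitely many $\G$-orbits. We do not assume that the factors have an adapted exhaustion in common.

Let $\K$ be $\GL(\infty)$, $\O(\infty)$, or $\Sp(\infty)$. In \cite{FP1}, a splitting parabolic subgroup $\Q\subsetneq\K$ is called {\em large} if it is the stabilizer of a finite flag whose members have finite dimension or finite codimension. By \cite[Theorems 1.4 and 1.6]{FP1}, for large $\Q$ the group $\K$ has finitely many orbits on $(\K/\Q)^2$, and it has finitely many orbits on $(\K/\Q)^3$ if and only if
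\begin{equation}
\label{cube}
\parbox{11.5cm}{$\K=\GL(\infty)$ and $\Q$ is the stabilizer of a single subspace, or $\K\in\{\O(\infty),\Sp(\infty)\}$ and $\Q$ is the stabilizer of an isotropic line.}
\end{equation}

\subsection{Main results}
We are concerned with the following question.

\begin{problem}
Given $\G$, how many factors can a product of flag ind-varieties of finite type have, and what can its orbits be?
\end{problem}

\begin{theorem}
\label{T1}
For a locally reductive ind-group $\G$, the following conditions are equivalent:
\begin{itemize}
\item[\rm (i)] $\G$ is not of diagonal type;
\item[\rm (ii)] $\G$ has a flag ind-variety on which it is $\ell$-transitive for all $\ell$;
\item[\rm (iii)] $\G$ has a flag ind-variety $\X$ such that $\X^4$ is of finite type;
\item[\rm (iv)] $\G$ acts nontrivially on some ind-variety $\X$ with at most countably many orbits on $\X^4$.
\end{itemize}
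\end{theorem}

The ind-variety in (ii) can be made explicit. Let $A_1=\C^2$ and $A_n=\Sym^nA_{n-1}$ for $n\geq2$, and let $\U$ be the limit of the Veronese embeddings
\[\PP(A_1)\subset\PP(A_2)\subset\PP(A_3)\subset\cdots.\]
By a {\em subscheme} of $\U$ we mean a closed subscheme $Z$ of some $\PP(A_n)$. It carries the class $\eta_Z:=\frac1{n!}[\mathcal{O}_{\PP(A_n)}(1)|_Z]\in\Pic(Z)\otimes\mathbb{Q}$, which does not depend on $n$.

\begin{theorem}
\label{T2}
Let $\G$ be not of diagonal type. Then $\U$ is a flag ind-variety of $\G$, for an action with the following property: an isomorphism $\phi:Z\to Z'$ between subschemes of $\U$ is induced by an element of $\G$ if and only if $\phi^*\eta_{Z'}=\eta_Z$.

The map $Z\mapsto(Z,\eta_Z)$ is a bijection from the $\G$-orbits of subschemes of $\U$ onto the isomorphism classes of projective schemes endowed with an ample class in $\Pic\otimes\mathbb{Q}$.
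\end{theorem}

Next we consider several factors. Fix $\ell\geq1$ and a function
\[c:\N^\ell\to\{1,2,\ldots,\infty\}\quad\mbox{with}\quad c(k)=1\ \mbox{ if }\ k_1+\ldots+k_\ell\leq1.\]
A {\em sorted set} is a disjoint union $A=A_1\sqcup\ldots\sqcup A_\ell$. A finite subset $B\subset A$ has {\em type} $\tau(B):=(|B\cap A_i|)_{i=1}^\ell$. A {\em colouring} $\chi$ of $A$ assigns to each finite subset $B$ an integer with $0\leq\chi(B)<c(\tau(B))$. An isomorphism of coloured sets is a bijection which preserves sorts and colours.

\begin{theorem}
\label{T3}
Let $\G$ be not of diagonal type. For every $c$ as above, there are flag ind-varieties $\X_1,\ldots,\X_\ell$ and a $\G$-invariant colouring of $\X_1\sqcup\ldots\sqcup\X_\ell$ such that
\begin{itemize}
\item[\rm (a)] every isomorphism between finite subsets is induced by an element of~$\G$;
\item[\rm (b)] every finite coloured set is isomorphic to a subset.
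\end{itemize}
Thus the number of orbits of tuples without repetitions in $\X_1^{k_1}\times\cdots\times\X_\ell^{k_\ell}$ is
\[\prod_{j\leq k}c(j)^{\binom{k_1}{j_1}\cdots\binom{k_\ell}{j_\ell}}.\]
\end{theorem}

Here $\leq$ is the componentwise order. Taking $c=1$ on a set $\Lambda$ and $c=\infty$ elsewhere, we obtain all possible patterns of finiteness.

\begin{corollary}
Let $\G$ be not of diagonal type and let $\Lambda\subset\N^\ell$. There are flag ind-varieties $\X_1,\ldots,\X_\ell$ with
\[\Lambda=\{k\in\N^\ell:\X_1^{k_1}\times\cdots\times\X_\ell^{k_\ell}\mbox{ is of finite type}\}\]
if and only if $\Lambda$ is a lower set for $\leq$ which contains the unit vectors.
\end{corollary}

For instance, for each $k\geq1$ there is a $k$-transitive flag ind-variety $\X$ with infinitely many orbits on $\X^{k+1}$. There is also a flag ind-variety whose orbits of finite subsets correspond bijectively to the finite graphs, up to isomorphism.

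On the other side of the dichotomy, we have a classification.

\begin{theorem}
\label{T4}
Let $\G$ be simple and of diagonal type, and let $\X$ be a flag ind-variety of $\G$. Then $\X^2$ is of finite type if and only if there is an isomorphism
\[\X\cong\K_1/\Q_1\times\cdots\times\K_p/\Q_p,\]
with $\K_i\in\{\GL(\infty),\O(\infty),\Sp(\infty)\}$ and $\Q_i$ large, such that $\G$ and $\K_1\times\cdots\times\K_p$ have the same orbits on $\X^\ell$ for all $\ell$.

Moreover, $\X^3$ is of finite type if and only if in addition every pair $(\K_i,\Q_i)$ satisfies \eqref{cube}. For $\ell\geq4$, $\X^\ell$ is never of finite type.
\end{theorem}

We do not classify the products of finite type with distinct factors in the diagonal case. Our last result shows that, unless $\G$ is finitary, they are again subject to no general restriction.

\begin{theorem}
\label{T5}
Let $\G$ be simple.
\begin{itemize}
\item[\rm (a)] If $\G$ is finitary, then every product of four flag ind-varieties has uncountably many orbits.
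\item[\rm (b)] If $\G$ is not finitary, then for every simplicial complex $\Sigma$ with vertex set $\{1,\ldots,\ell\}$ there are flag ind-varieties $\X_1,\ldots,\X_\ell$ such that $\prod_{i\in S}\X_i$ is a single orbit for $S\in\Sigma$, and has infinitely many orbits for $S\notin\Sigma$.
\end{itemize}
\end{theorem}

Part (a) is essentially \cite[Theorem 1.7]{FP1}; we include a short proof which fits our definitions. Table \ref{table1} summarizes the outcome.

\begin{table}[h]
{\small\begin{tabular}{|c|c|c|}
\hline
$\G$ & $\X^\ell$ & $\X_1\times\cdots\times\X_\ell$\\
\hline\hline
finitary & only $\ell\leq3$ & only $\ell\leq3$\\
\hline
of diagonal type, not finitary & only $\ell\leq3$ & all $\ell$\\
\hline
not of diagonal type & all $\ell$ & all $\ell$\\
\hline
\end{tabular}}
\medskip
\caption{Number of factors in a product of finite type, for simple~$\G$.}
\label{table1}
\end{table}

Section \ref{S2} collects facts on classical Lie algebras, and Section \ref{S3} contains the key lemma. Theorems \ref{T2} and \ref{T3} are derived from it in Sections \ref{S4} and \ref{S5}. The proof of Theorem \ref{T1} is completed in Section \ref{S6}. Theorems \ref{T4} and \ref{T5} are proved in Sections \ref{S7} and \ref{S8}.

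\section{Preliminaries on natural modules and nilpotent elements}
\label{S2}

\subsection{Natural modules}
\label{S2.1}
Modules over finite-dimensional Lie algebras are assumed finite dimensional, and $M(\lambda)$ is the irreducible module of highest weight $\lambda$. A simple Lie algebra is {\em of high rank} if its rank is at least $25$. It is then $\mathfrak{sl}(V)$ (type (A)), or $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$ (type (BCD)). Its {\em natural modules} are $V$ and $V^*$; they are isomorphic in type (BCD). A natural module of a reductive Lie algebra is a natural module of one of its simple ideals of high rank, the complementary ideal acting by zero.

Let $V$ be a natural $\g_m$-module. For $n\leq m$ it is a semisimple $\g_n$-module, because the centre of $\g_n$ consists of semisimple elements of $\g_m$. In type (A) we declare all subspaces of $V$ isotropic. For $0<k<\frac12\dim V$, the variety $\Gr(k,V)$ of $k$-dimensional isotropic subspaces is a flag variety of $G_m$, acting through its adjoint group. We call it a {\em Grassmannian} of the corresponding simple ideal.

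\begin{lemma}
\label{L-iso}
Let $V$ be a natural $\g_m$-module, and $n\leq m$.
\begin{itemize}
\item[\rm (a)] If $N$ is a $\g_n$-module such that $V$ contains $N^{\oplus3}$, then $V$ contains an isotropic copy of $N$.
\item[\rm (b)] If $N\subsetneq V$ is an isotropic subspace and $a\in\GL(N)$, then some element of $G_m$ acts as $a$ on the subspaces of $N$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In type (BCD), write $V=\bigoplus_FF\otimes M_F$, where $F$ runs over the irreducible $\g_n$-modules. The form puts $M_F$ and $M_{F^*}$ in perfect duality. We need subspaces $N_F\subset M_F$ of prescribed dimensions, at most $\frac13\dim M_F$, such that $N_F$ is orthogonal to $N_{F^*}$. These clearly exist.

(b) The map $a$ extends to an element of $\SL(V)$, $\SO(V)$, or $\Sp(V)$.
\end{proof}

All our flag ind-varieties are obtained as follows. Let $n_1<n_2<\cdots$, let $Y_s$ be a flag variety of $G_{n_s}$ of positive dimension, and let $Y_s\to Y_{s+1}$ be injective $G_{n_s}$-equivariant maps. Each map identifies $Y_s$ with a closed orbit, and $\bigcup_sY_s$ is a flag ind-variety of $\G$.

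\subsection{Nilpotent elements}
Kostrikin's descent lemma \cite[Chapter 2, \S1]{Ko} states the following, for any Lie algebra of characteristic zero: if $(\ad e)^k=0$ with $k\geq4$, then each element $e'$ in the image of $(\ad e)^{k-1}$ satisfies $(\ad e')^{k-1}=0$. Hence
\begin{equation}
\label{Kos}
\parbox{11.5cm}{a Lie algebra with a nonzero ad-nilpotent element contains an element $e\neq0$ such that $(\ad e)^3=0$.}
\end{equation}

Let $e$ be a nilpotent element of a semisimple Lie algebra, and let $e'\neq0$ be its component in a simple ideal. The closure of the orbit of $e$ contains $e'$, and that of $e'$ contains every long root vector $e''$ of this ideal. Thus, on any module and for any $k$,
\begin{equation}
\label{degen}
\rk e^k\geq\rk(e')^k\geq\rk(e'')^k.
\end{equation}

\begin{lemma}
\label{L-nil}
Let $\s$ be simple of high rank $r$, with natural module $V$. Let $e\in\s$ be a nonzero nilpotent element, and let $M(\lambda)$ be neither trivial nor natural.
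\begin{itemize}
\item[\rm (a)] The rank of $e$ on $M(\lambda)$ is at least $6$.
\item[\rm (b)] If $(\ad e)^3=0$ and $e$ has rank $k\geq6$ on $V$, then $e^2=0$ on $V$ and $e^2\neq0$ on $M(\lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By \eqref{degen} we may assume that $e$ is a root vector for a long root $\theta$. Its rank is at least the number of weights which are positive on $\theta^\vee$. The module $M(\lambda)$ has a dominant weight $\mu$ which is not a multiple of the highest weight of a natural module: take $\mu=\lambda$, unless $\lambda=a\omega_1$ up to duality, in which case take $\mu=(a-2)\omega_1+\omega_2$. The Weyl orbit of $\mu$ has at least $\binom r2$ elements. In each classical type, the proportion of long roots $\beta$ with $\mu(\beta^\vee)>0$ is at least $\frac1{2r}$. Since the long roots are conjugate, at least $\frac1{2r}\binom r2\geq6$ elements of the orbit are positive on $\theta^\vee$.

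(b) Include $e$ in an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $h$ dominant, and let $a_1\geq a_2\geq\cdots$ be the eigenvalues of $h$ on $V$. At least $k/2$ of them are positive, so $a_2\geq1$. The value of the highest root on $h$ is $2a_1$ or $a_1+a_2$, and it is at most $2$. Hence $a_1=1$. Thus $e^2=0$ on $V$, and the eigenvalue $1$ has multiplicity $k$. Now $\omega_j(h)=\min\{j,r+1-j,k\}$ in type (A). In type (BCD) we have $\omega_j(h)=\min\{j,k\}$, except for spin weights, whose value is at least $\frac k2-1\geq2$. Therefore $\lambda(h)\geq2$, which means that $e^2\neq0$ on $M(\lambda)$.
\end{proof}

\section{Branching and a key lemma}
\label{S3}

In Sections \ref{S3}--\ref{S5} we assume that $\G$ is not of diagonal type. We fix an exhaustion, and an ideal $J\subsetneq\g$ such that $\g/J$ has no nonzero ad-nilpotent element. A simple ideal of some $\g_n$ is called {\em essential} if it is not contained in $J$. Essential ideals exist since $\g/J$ is not abelian.

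\begin{lemma}
\label{L-key}
Let $\s\subset\g_n$ be essential, and let $E$ be a module of the adjoint group of $\s$, viewed as a $\g_n$-module. Then there are a nonzero $\g_n$-module $W$, and a natural module $V$ of an essential ideal of some $\g_m$ with $m>n$, such that $V$ has an isotropic $\g_n$-submodule isomorphic to $E\otimes W$, of dimension at most $\frac13\dim V$.
\end{lemma}

The proof requires three auxiliary statements.

\begin{lemma}
\label{L-big}
Let $\s\subset\g_n$ be essential and $k\geq25$. There is an essential ideal $\s'\subset\g_m$, with $m>n$ and of rank at least $k$, whose natural module has a $\g_n$-submodule $M\otimes W$, where $W\neq0$ and $M$ is an irreducible $\s$-module of dimension greater than $k$.
\end{lemma}

\begin{proof}
A root vector $e\in\s$ does not belong to $J$. Hence for every $p$ there is a simple ideal $\s'$ of some $\g_m$, $m>n$, with $(\ad e)^p\s'\not\subset J$. This ideal is essential, and $\dim\s'>p$ because $\ad e$ is nilpotent on it. For $p$ large, the rank of $\s'$ is thus at least $k$. If also $p\geq2k$, then $e^k\neq0$ on its natural module, for otherwise $(\ad e)^{2k-1}\s'=0$. Take an irreducible $\g_n$-summand on which $e^k\neq0$.
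\end{proof}

\begin{lemma}
\label{L-weights}
Let $h_1,\ldots,h_t$ be nonzero elements of a Cartan subalgebra of a simple Lie algebra of rank $r$. There is $\varepsilon>0$ such that, for all but finitely many $\lambda$, the module $M(\lambda)$ has at least $\varepsilon|\lambda|^r$ distinct weights which vanish on none of the $h_j$.
\end{lemma}

\begin{proof}
The Weyl group acts irreducibly, so $\max_w(w\lambda,\nu)>0$ for all real unit vectors $\lambda,\nu$. By compactness, there is $\varepsilon'>0$ such that the convex hull of the orbit of any $\lambda$ contains the ball of radius $\varepsilon'|\lambda|$ around $0$. All points of this ball which are congruent to $\lambda$ modulo the root lattice are weights of $M(\lambda)$. Only $O(|\lambda|^{r-1})$ of them vanish on some $h_j$.
\end{proof}

\begin{lemma}
\label{L-tensor}
Let $E$ be a module of the adjoint group of a simple Lie algebra $\s$. There is $t$ such that every tensor product of $t$ nontrivial irreducible $\s$-modules contains $E\otimes W$ for some $W\neq0$.
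\end{lemma}

\begin{proof}
Choose a dominant $\nu$ in the root lattice such that $\nu+\mu$ is dominant for all weights $\mu$ of $E$. By the Weyl character formula, for every dominant $\kappa$,
\begin{equation}
\label{Brauer}
E\otimes M(\nu+\kappa)\cong\bigoplus_\mu M(\nu+\kappa+\mu)^{\oplus\dim E_\mu}.
\end{equation}
Let $\omega$ be a fundamental weight and $F=M(\omega)$. Then $F^{\otimes\dim F}\supset F\otimes F^*\supset\C\oplus\s$. Every irreducible module of the adjoint group occurs in $\s^{\otimes j}$ for some $j\geq1$, hence at least $\binom qj$ times in $(\C\oplus\s)^{\otimes q}$. So there is $p=p(\omega)\geq1$ with $F^{\otimes p}\supset E\otimes M(\nu)$.

Let $\kappa_1,\ldots,\kappa_p$ be dominant, with sum $\kappa$. Under the Cartan product, the algebra $(\bigoplus_\lambda M(\lambda))^{\otimes p}$ is a domain. Multiplication by the tensor product of the highest weight vectors of the $M(\kappa_j)$ is therefore injective. It shows that the multiplicity of $M(\lambda+\kappa)$ in $\bigotimes_jM(\omega+\kappa_j)$ is at least the multiplicity of $M(\lambda)$ in $F^{\otimes p}$. In view of \eqref{Brauer},
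\[\bigotimes_{j=1}^pM(\omega+\kappa_j)\supset E\otimes M(\nu+\kappa).\]
Set $t=\sum_\omega p(\omega)$. Among any $t$ nontrivial irreducible modules there are, for some $\omega$, at least $p(\omega)$ of the form $M(\omega+\kappa_j)$. The remaining factors are absorbed in $W$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-key}]
Write $\h=\g_n$, fix a coroot $h\in\s$, and let $t$ be given by Lemma \ref{L-tensor} for $E^{\oplus3}$. Call an $\h$-module {\em active} if $\s$ acts nontrivially on it. The tensor product of an active module with a nonzero module is active. We apply Lemma \ref{L-big} three times.

First, we find an essential ideal $\s_1$ of rank $r>\dim\h$ to which $\s$ projects nontrivially. Restrict an $\s_1$-module $M(\lambda)$ to $\h$. The highest weights of its summands are $O(|\lambda|)$, so their dimensions are $O(|\lambda|^{\dim\h})$. By Lemma \ref{L-weights}, applied to the image of $h$, the active summands have total dimension at least $\varepsilon|\lambda|^r$. Hence their number tends to infinity with $|\lambda|$.

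Second, applying Lemma \ref{L-big} to $\s_1$, we get an essential ideal $\s_2$ whose natural module $V_2$ has at least $2t$ active irreducible $\h$-summands. Then
\[V_2=N_1\oplus\ldots\oplus N_t\]
with active submodules $N_j$. In type (BCD) the sum can be taken orthogonal, since $V_2$ is an orthogonal sum of submodules of length at most $2$. Let $\phi_j:\h\to\s_2$ be the action on $N_j$, extended by zero and, in type (A), made traceless by subtracting a scalar. The homomorphisms $\phi_j$ commute, and their sum is the projection $\h\to\s_2$. The elements $\phi_j(h)$ are nonzero and lie in a common Cartan subalgebra.

Let $M$ be an irreducible $\s_2$-module of large dimension. Through the $\phi_j$, it is a semisimple $\h^{\oplus t}$-module. By Lemma \ref{L-weights} it has a weight which vanishes on no $\phi_j(h)$. So it has an irreducible summand $B_1\boxtimes\cdots\boxtimes B_t$ with all $B_j$ active. Each $B_j$ is the tensor product of a nontrivial irreducible $\s$-module with a module of the complementary ideal. Restricting to the diagonal and using Lemma \ref{L-tensor}, we see that the $\h$-module $M$ contains $E^{\oplus3}\otimes W'$ for some $W'\neq0$.

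Third, Lemma \ref{L-big} applied to $\s_2$ yields a natural module $V$ of an essential ideal which contains $M\otimes W''$, with such an $M$ and $W''\neq0$. Set $W=W'\otimes W''$ and apply Lemma \ref{L-iso}\,(a).
\end{proof}

\section{Proof of Theorem \ref{T2}}
\label{S4}

Call a closed embedding $\iota:Z\to\PP(E)$ {\em complete} if the map $E^*\to H^0(Z,\iota^*\mathcal{O}(1))$ is surjective. Clearly,
\begin{equation}
\label{complete}
\parbox{11.5cm}{two complete embeddings $Z\to\PP(E)$ with isomorphic line bundles differ by an element of $\GL(E)$.}
\end{equation}
A {\em tower} is a chain of complete embeddings $\PP(E_1)\subset\PP(E_2)\subset\cdots$ of degrees $d_1,d_2,\ldots$, such that $\dim E_1\geq2$ and each positive integer divides infinitely many $d_s$. We set $D_s=d_1\cdots d_{s-1}$. The classes $\frac1{D_s}[\mathcal{O}_{\PP(E_s)}(1)]$ define a class $\eta$ on each subscheme of the limit. The ind-variety $\U$ is the limit of a tower.

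The compositions $\PP(E_r)\subset\PP(E_s)$ are complete. By Serre vanishing, every subscheme of the limit is therefore completely embedded in $\PP(E_s)$ for large $s$. Note also that any given integer divides $D_s/D_r$ for $s\gg r$.

\begin{lemma}
\label{L-tower}
Let $Z$ be a closed subscheme of a projective scheme $Z'$, and let $\xi\in\Pic(Z')\otimes\mathbb{Q}$ be ample. Every closed embedding $\iota$ of $Z$ in the limit of a tower, with $\iota^*\eta=\xi|_Z$, extends to a closed embedding $\iota'$ of $Z'$ with $\iota'^*\eta=\xi$.

Consequently, the limit of any tower is isomorphic to $\U$, compatibly with~$\eta$.
\end{lemma}

\begin{proof}
Write $\xi=\frac1a[L]$ with $L$ ample. For large $s$, the bundle $L_s:=L^{D_s/a}$ is defined and very ample, the map $H^0(Z',L_s)\to H^0(Z,L_s)$ is onto, and $\iota:Z\to\PP(E_s)$ is complete. The difference between $L_s|_Z$ and $\iota^*\mathcal{O}_{\PP(E_s)}(1)$ is torsion, and it is multiplied by $d_s$ at each step, so it vanishes for large $s$.

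Fix $r$ with $\dim\PP(E_r)>\dim Z'$. We have $\dim E_s\geq\dim\Sym^{D_s/D_r}E_r$, whereas $\dim H^0(Z',L_s)=O(D_s^{\dim Z'})$. Hence for large $s$ the bundle $L_s$ defines a complete embedding of $Z'$ in $\PP(E_s)$. Its restriction to $Z$ is complete, and by \eqref{complete} we can arrange that it equals $\iota$.

For the last claim, start from $Z=\emptyset$ and apply the first claim alternately to the two towers. Each time, extend the inverse of the previous embedding to a later term of the tower containing its image.
\end{proof}

We now construct the action. Let $Y_1$ be a Grassmannian of an essential ideal, which exists by Lemma \ref{L-big}. Suppose given a Grassmannian $Y_s$ of an essential ideal of $\g_{n_s}$, together with a subvariety $\PP(E_{s-1})\subset Y_s$ if $s>1$. Let $L_s$ be a positive power of the anticanonical bundle of $Y_s$, with exponent divisible by $s$. If $s>1$, take it so large that $H^0(Y_s,L_s)\to H^0(\PP(E_{s-1}),L_s)$ is onto. The space $E_s:=H^0(Y_s,L_s)^*$ is a module of the adjoint group. Lemma \ref{L-key} gives $n_{s+1}$ and an isotropic submodule $E_s\otimes W\subset V$. We obtain $G_{n_s}$-equivariant closed embeddings
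\[Y_s\subset\PP(E_s)\subset Y_{s+1}:=\Gr(\dim W,V),\]
the second of which is $[v]\mapsto v\otimes W$.

The union $\X=\bigcup_sY_s=\bigcup_s\PP(E_s)$ is both a flag ind-variety and the limit of a tower. By Lemma \ref{L-tower} we may identify it with $\U$.

The group $\G$ preserves $\eta$, since $\eta_{Y_s}$ is a multiple of the canonical class. Conversely, let $\phi:Z\to Z'$ preserve $\eta$. For large $s$, the inclusion of $Z$ and the map $\phi$ are complete embeddings in $\PP(E_s)$ with isomorphic line bundles. By \eqref{complete}, $\phi$ is induced by some $a\in\GL(E_s)$. By Lemma \ref{L-iso}\,(b), applied to $a\otimes\mathrm{id}_W$, it is induced by an element of $G_{n_{s+1}}$. Finally, every projective scheme with an ample class occurs, by Lemma \ref{L-tower} with $Z=\emptyset$. This proves Theorem \ref{T2}.

\section{Proof of Theorem \ref{T3}}
\label{S5}

Let $s\geq2$. An {\em $s$-colouring} of a sorted set $Y$ assigns to each subset $B$ with $|B|\leq s$ an integer with $0\leq\chi(B)<\min\{s,c(\tau(B))\}$. For $2\leq k\leq s$ and $1\leq j<s$ we put
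\[R_{k,j}:=\{y\in Y^k:\mbox{$y$ has a repeated entry, or }\chi(\{y_1,\ldots,y_k\})\geq j\}.\]
We call $(Y,\chi)$ an {\em $s$-model of level $n$} if $Y$ is the disjoint union of $\ell$ copies of a Grassmannian of an essential ideal of $\g_n$, and $\chi$ is a $G_n$-invariant $s$-colouring for which all the sets $R_{k,j}$ are closed.

\begin{lemma}
\label{L-step}
Every $s$-model $(Y,\chi)$ of level $n$ embeds $G_n$-equivariantly, preserving sorts and colours, in an $s$-model $(Y',\chi')$ of some level $m>n$ such that
\begin{itemize}
\item[\rm (a)] every isomorphism between subsets of $Y$ with at most $s$ elements is induced by an element of $G_m$;
\item[\rm (b)] every $s$-coloured set with at most $s$ elements is isomorphic to a subset of $Y'$.
\end{itemize}
\end{lemma}

Theorem \ref{T3} follows from this lemma. Indeed, an $s$-model becomes an $(s+1)$-model when all subsets with $s+1$ elements receive the colour $0$. We start from a $2$-model with $\chi=0$, and alternate this operation with the lemma. The union of the resulting chain has the required properties.

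\begin{proof}[Proof of Lemma \ref{L-step}]
The idea is to attach to each $y\in Y$ a subspace $U(y)$ of a fixed module, so that the linear relations between any $s$ of these subspaces record the colouring and nothing else.

\medskip
\noindent
{\it Step 1: separating points.} Let $L$ be the anticanonical bundle of $Y$, which is very ample. Choose $d\geq1$ such that each $R_{k,j}$ is the common zero set of some sections of $L^d\boxtimes\cdots\boxtimes L^d$. Let $D=H^0(Y,L^{d+s})^*$, and let $\hat y\subset D$ be the line given by evaluation at $y\in Y$. For $R\subset Y^k$, let $\lin{R}\subset D^{\otimes k}$ be the sum of the lines $\hat y_1\otimes\cdots\otimes\hat y_k$ for $y\in R$.

Let $A\subset Y$ with $|A|\leq s$. For each $a\in A$ there is a section $\sigma_a$ of $L^s$ which vanishes on $A\setminus\{a\}$ but not at $a$. Hence the lines $\hat a$ ($a\in A$) are independent. Moreover,
\begin{equation}
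\label{sep}
\lin{R_{k,j}}\cap\lin{A^k}=\lin{R_{k,j}\cap A^k}.
\end{equation}
Indeed, given $y\in A^k\setminus R_{k,j}$, take a section of $L^d\boxtimes\cdots\boxtimes L^d$ which vanishes on $R_{k,j}$ but not at $y$, and multiply it by $\sigma_{y_1}\boxtimes\cdots\boxtimes\sigma_{y_k}$. The result is a linear form on $D^{\otimes k}$ which kills $\lin{R_{k,j}}$ and $\lin{A^k\setminus\{y\}}$, but not $\lin{\{y\}}$.

\medskip
\noindent
{\it Step 2: the subspaces $U(y)$.} Let $T_k=(D^{\otimes k})^{\oplus k}$, let $\Delta:D^{\otimes k}\to T_k$ be the diagonal map, and set
\[T_k(y):=\bigoplus_{p=1}^kD^{\otimes(p-1)}\otimes\hat y\otimes D^{\otimes(k-p)}\subset T_k.\]
For $A$ as above, the sum of the $T_k(a)$ is direct, and its preimage under $\Delta$ is $\lin{A^k}$. Put $w_k=(s2^s)^k$ and
\[T:=D\oplus\bigoplus_{k,j}T_k^{\oplus w_k},\qquad T(y):=\hat y\oplus\bigoplus_{k,j}T_k(y)^{\oplus w_k},\]
\[N:=0\oplus\bigoplus_{k,j}(\Delta\lin{R_{k,j}})^{\oplus w_k},\]
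where $2\leq k\leq s$ and $1\leq j<s$. By \eqref{sep},
\begin{equation}
\label{relations}
N\cap\bigoplus_{a\in A}T(a)=\bigoplus_{k,j}(\Delta\lin{R_{k,j}\cap A^k})^{\oplus w_k}.
\end{equation}
Let $E$ be the direct sum of $T/N$ and a trivial module of dimension $\dim N$. This is a module of the adjoint group, and $\dim E=\dim T$. Let $U(y)\subset E$ be the image of $T(y)$. The map $y\mapsto U(y)$ is equivariant, and it is injective because $U(y)\cap D=\hat y$.

We count dimensions in \eqref{relations}. Tuples with a repeated entry contribute an amount which depends only on $|A|$. Each of the $k!$ orderings of a $k$-element subset $B$ lies in $R_{k,j}$ for exactly $\chi(B)$ values of $j$. Thus, with $v_k=k!\,w_k$,
\[\dim\sum_{a\in A}U(a)=\alpha(|A|)-\sum_{B\subset A}v_{|B|}\,\chi(B)\]
for a function $\alpha$ which depends only on $s$ and $\dim D$. In particular $\dim U(y)=\alpha(1)$. If $|A|=k\geq1$, the proper subsets of $A$ contribute less than $s2^sv_{k-1}\leq v_k$ to the last sum. Therefore
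\begin{equation}
\label{floor}
\chi(A)=\Big\lfloor\frac1{v_k}\Big(\alpha(k)-\dim\sum_{a\in A}U(a)\Big)\Big\rfloor.
\end{equation}

\medskip
\noindent
{\it Step 3: the new model.} Lemma \ref{L-key} provides $m$ and an isotropic submodule $E\otimes W\subset V$. Let $Y'$ be the disjoint union of $\ell$ copies of $\Gr(\alpha(1)\dim W,V)$. We embed $Y$ in $Y'$, sort by sort, via $y\mapsto U(y)\otimes W$. For a subset $A'\subset Y'$ with $k$ elements, $1\leq k\leq s$, let $\chi'(A')$ be the permitted colour which is closest to
\[\Big\lfloor\frac1{v_k}\Big(\alpha(k)-\frac1{\dim W}\dim\sum_{U\in A'}U\Big)\Big\rfloor.\]
This colouring is $G_m$-invariant, and it extends $\chi$ by \eqref{floor}. For a given type, it is a nonincreasing function of $\dim\sum U$, which is lower semicontinuous. Hence $(Y',\chi')$ is an $s$-model.

To prove (a), let $\phi:A\to\tilde A$ be an isomorphism. Choose $b\in\GL(D)$ which maps $\hat a$ onto $\widehat{\phi(a)}$ for all $a\in A$. Acting on $T$, it maps $T(a)$ onto $T(\phi(a))$. It also maps the space \eqref{relations} onto the corresponding space for $\tilde A$, since $\phi$ preserves colours. So $b$ induces an isomorphism $\sum_aU(a)\to\sum_aU(\phi(a))$ which sends $U(a)$ onto $U(\phi(a))$. We extend it to $E$, tensor with $\mathrm{id}_W$, and apply Lemma \ref{L-iso}\,(b).

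To prove (b), let $(A,\psi)$ be an $s$-coloured set with $|A|\leq s$. Place $A$ in $Y$ in any way which respects sorts. Repeat Step 2 with the same $D$, replacing the $R_{k,j}$ by the subsets of $A^k$ defined by $\psi$. Now \eqref{sep} holds trivially for $A$ and its subsets. We obtain distinct subspaces $U^\psi(a)$ of dimension $\alpha(1)$ in a quotient of $T$, which satisfy \eqref{floor} for $\psi$ and all nonempty subsets of $A$. As $\dim E=\dim T$, this quotient embeds linearly in $E$. The points $U^\psi(a)\otimes W\in Y'$ form a copy of $(A,\psi)$.
\end{proof}

\section{Proof of Theorem \ref{T1}}
\label{S6}

The implication (i)$\Rightarrow$(ii) is Theorem \ref{T2} for finite reduced subschemes. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear. For (iv)$\Rightarrow$(i), we let $\G$ be of diagonal type, acting nontrivially on $\X$, and show that $\X^4$ has uncountably many orbits.

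Let $\g_x$ be the Lie algebra of the stabilizer of $x\in\X$. Then $J:=\bigcap_x\g_x$ is an ideal, and it is proper since the groups $G_n$ are connected. By \eqref{Kos} there is $f\in\g\setminus J$ with $(\ad f)^3\g\subset J$. Choose $x$ with $f\notin\g_x$, and set $x_t=\exp(tf)x$ for $t\in\C$. The map $t\mapsto x_t$ is injective near $0$, so it takes uncountably many values.

An element $\xi\in\g$ belongs to $\g_{x_t}$ if and only if
\[\xi-t[f,\xi]+\tfrac12t^2[f,[f,\xi]]\in\g_x.\]
The left-hand side has degree at most $2$ in $t$. So if the condition holds for $t=0,1,2$, it holds for all $t$. Let $H_n$ be the stabilizer of $(x_0,x_1,x_2)$ in $G_n$. Its identity component then fixes every $x_t$. Hence $H_nx_t$ is finite, and the orbit of $x_t$ under $\bigcup_nH_n$ is at most countable. The points $(x_0,x_1,x_2,x_t)$ thus lie in uncountably many $\G$-orbits. This completes the proof.

\begin{remark}
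A flag ind-variety $\X$ as in (iii) has no nonconstant morphism to $\PP^\infty$. Indeed, given such a morphism, choose among the Schubert curves of all $G_n/P_n$ a curve $C$ of least positive degree. In any later $G_m/P_m$, the class of $C$ is a nonnegative integral combination of Schubert curves, and by minimality one coefficient equals $1$. So $C$ maps isomorphically onto a line in the projective space of a fundamental representation of $\g_m$. Hence quadruples of points of $C$ with different cross-ratios are not conjugate under any $G_m$.
\end{remark}

\section{Proof of Theorem \ref{T4}}
\label{S7}

\subsection{Diagonal exhaustions}
An exhaustion is {\em diagonal} if each $\g_n$ is a sum of simple ideals of high rank and, for $n<m$, each natural $\g_m$-module is a sum of natural and trivial $\g_n$-modules. In this case a long root vector of $\g_n$ has square zero on all later natural modules, so it is ad-nilpotent in $\g$. We need the converse in the following form; compare \cite{BR,He}.

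\begin{lemma}
\label{L-diag}
Let $\G=\bigcup_nG_n$ be simple and of diagonal type, and let $r\geq25$. For large $n$ there are connected normal subgroups $K_n\subset G_n$ which form a diagonal exhaustion of $\G$, with all simple factors of rank at least $r$.
\end{lemma}

\begin{proof}
By \eqref{Kos} there is $e\neq0$ with $(\ad e)^3=0$. It lies in some $[\g_n,\g_n]$, and by \eqref{degen} we may assume that it lies in a simple ideal $\s\subset\g_n$. A {\em descendant} of $\s$ is a simple ideal of some $\g_m$, $m\geq n$, to which $\s$ projects nontrivially. The sum $\mathfrak{k}_m$ of the descendants in $\g_m$ is the ideal generated by $\s$. Hence $\mathfrak{k}_m\subset\mathfrak{k}_{m+1}$ and $\bigcup_m\mathfrak{k}_m=\g$. By \eqref{degen}, we are free to replace $\s$ by a descendant and $e$ by its component there.

The ranks of the descendants are unbounded. Otherwise, starting from one of maximal dimension, we find a sequence of simple ideals $\s_m\subset\g_m$, each projecting isomorphically onto the next. The complementary ideals then form a chain, whose union is a proper ideal of finite codimension in $\g$. This is impossible. So we may assume that $\s$, and hence each descendant, has rank at least $r$.

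Consider an irreducible $\mathfrak{k}_m$-summand $M=M_1\otimes\cdots\otimes M_p$ of a natural $\mathfrak{k}_{m'}$-module, where $m<m'$, $p\geq1$, and the $M_i$ are nontrivial modules of distinct simple ideals. Note that $e$ acts nontrivially on each $M_i$. We have to show that $p=1$ and that $M_1$ is natural.

\smallskip
\noindent
{\it Case 1:} $e$ has rank at most $5$ on the natural modules of all descendants. If $p\geq2$, then \eqref{degen} shows that its rank on $M$ is at least $\dim M_2>5$. So $p=1$, and $M_1$ is natural by Lemma \ref{L-nil}\,(a).

\smallskip
\noindent
{\it Case 2:} $e$ has rank at least $6$ on the natural module of some descendant. We first replace $\s$ by this descendant. By Lemma \ref{L-nil}\,(a), the same bound then holds for all descendants. By Lemma \ref{L-nil}\,(b), $e^2=0$ on all their natural modules, hence on $M$. This forces $p=1$, and $M_1$ is natural by Lemma \ref{L-nil}\,(b) again.
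\end{proof}

\subsection{The classification}
In view of the results of \cite{FP1} recalled in Section \ref{S1}, and of Theorem \ref{T1}, it only remains to prove the direct implication in the first assertion of Theorem \ref{T4}.

Let $\X=\G/\P$, and suppose that $\X^2$ has $\rho<\infty$ orbits. A parabolic subgroup meets a connected normal subgroup in a parabolic subgroup. By Lemma \ref{L-diag}, we may thus take an adapted exhaustion $\{G_n\}$ which is diagonal, with all ranks at least $10\rho$. Let $\p_n$ be the Lie algebra of $P_n$. It has finitely many invariant subspaces in the natural $\g_n$-modules, and it is their common stabilizer. We call such an invariant subspace {\em small} if its dimension is less than $2\rho$.

\medskip
{\bf Claim 1:} Fewer than $\rho$ simple ideals of $\g_n$ are not contained in $\p_n$. Every $\p_n$-invariant subspace of a natural module $V$ is small, or is the annihilator of a small subspace of $V^*$.

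\begin{proof}[Proof of Claim 1]
Fix a Cartan subalgebra $\mathfrak{t}\subset\p_n$. Call long roots $\beta_1,\ldots,\beta_k$ {\em disjoint} if each weight of each natural $\g_n$-module is orthogonal to all but at most one of them. We show that $k<\rho$ if none of the root vectors $f_1,\ldots,f_k$ lies in $\p_n$.

Let $m\geq n$. For $g\in G_m$, set $\delta(g)=\sum_F\dim F/(F\cap gF)$, where $F$ runs over the $\p_m$-invariant subspaces of all natural $\g_m$-modules $V'$. This number depends only on $P_mgP_m$. On $V'$, the operator $f_i$ is supported on the $\mathfrak{t}$-weights with value $-1$ on $\beta_i^\vee$, and maps them to weights with value $1$. As the exhaustion is diagonal, these $2k$ sets of weights are pairwise disjoint. Hence $g_j:=\exp(f_1+\ldots+f_j)$ acts as $1+f_1+\ldots+f_j$. Since $F$ is $\mathfrak{t}$-stable,
\[\dim F/(F\cap g_jF)=\sum_{i\leq j}\rk(f_i:F\to V'/F).\]
Each $f_i$ moves some $F$, so $\delta(g_0)<\delta(g_1)<\cdots<\delta(g_k)$. This holds for all $m$, whence the double cosets $\P g_j\P$ are distinct, and $k<\rho$.

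The lowest roots of distinct simple ideals are disjoint, which gives the first assertion. Next, let an invariant subspace $F\subset V$ have dimension and codimension at least $2\rho$. In type (A), it is moved by $\rho$ elementary matrices with disjoint pairs of indices. In type (BCD), replacing $F$ by $F^\perp$ if necessary, we may assume that $F$ is isotropic and has $\epsilon_1,\ldots,\epsilon_{2\rho}$ among its weights. It is then moved by the root vectors for $-2\epsilon_i$ in the symplectic case, and for $-\epsilon_{2i-1}-\epsilon_{2i}$ in the orthogonal case, where $1\leq i\leq\rho$. In all cases we have a contradiction.
\end{proof}

Thus $\p_n$ is the stabilizer of the nonzero small subspaces. These correspond bijectively to the simple roots outside a Levi factor, so omitting one of them enlarges the stabilizer. The small subspaces of $V$ form a chain, whose largest member we denote by $U(V)$. Let $\mathcal{V}_n$ be the set of natural $\g_n$-modules, up to isomorphism, with $U(V)\neq0$. By Claim 1, the numbers $u_n:=\sum_{V\in\mathcal{V}_n}\dim U(V)$ are bounded.

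\medskip
{\bf Claim 2:} For large $n$ we can write $\mathcal{V}_n=\{V_n^1,\ldots,V_n^q\}$, with $q$ constant, and choose $\g_n$-embeddings $V^a_n\subset V^a_{n+1}$ which identify the chains of small subspaces.

\begin{proof}[Proof of Claim 2]
Let $F'$ be a small subspace of a natural $\g_{n+1}$-module $V'=M_0\oplus\bigoplus_VV\otimes M_V$, where $M_0$ is trivial over $\g_n$. Any $\g_n$-map $V'\to V$ sends $F'$ into $U(V)$. The $\mathfrak{t}$-weights of $\bigoplus_VU(V)$ are nonzero and distinct, so $F'$ is spanned by vectors of $M_0$ and vectors $v\otimes w$ with $v\in U(V)$. Consequently, $F'$ is a sum of a subspace of $M_0$ and of subspaces $F\otimes w$ with $F$ small.

Every nonzero small $F$ at level $n$ is needed in such an expression for some $F'$. Otherwise, the stabilizer in $\g_n$ of the other small subspaces would lie in $\p_{n+1}\cap\g_n=\p_n$. In particular, each $V\in\mathcal{V}_n$ admits $V'\in\mathcal{V}_{n+1}$ and $w_V\neq0$ with $U(V)\otimes w_V\subset U(V')$. This gives $u_n\leq u_{n+1}$, and so equality holds for large $n$.

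Then each $U(V')$ is the direct sum of the spaces $U(V)\otimes w_V$ assigned to it, and the map $V\mapsto V'$ is surjective. Hence $|\mathcal{V}_n|$ is nonincreasing, and for large $n$ the map is bijective. Now $U(V')=U(V)\otimes w_V$. Each small subspace of $V'$ has the form $F\otimes w_V$, and all small $F\subset V$ occur since each of them is needed.
\end{proof}

The $\g$-modules $V^a:=\bigcup_nV_n^a$ are nontrivial, hence infinite dimensional. Say that a pair $\{a,b\}$, possibly with $a=b$, is {\em matched at level $n$} if $V_n^b\cong(V_n^a)^*$. The invariant pairing between these modules is then unique up to a scalar, and each index belongs to at most one matched pair. The variety $X_n:=G_n/P_n$ consists of all $q$-tuples of flags in $V_n^1,\ldots,V_n^q$, with the dimensions of the small subspaces, such that the flags of each matched pair are orthogonal. By Claim 2, the embedding $X_n\subset X_{n+1}$ is induced by the inclusions of modules.

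Call $\{a,b\}$ {\em persistent} if there is a nonzero $\g$-invariant pairing $V^a\times V^b\to\C$. If it is not persistent, then for $m\gg n$ every $\g_m$-invariant pairing vanishes on $V_n^a\times V_n^b$. Indeed, by uniqueness, infinitely many pairings which do not vanish there could be rescaled and glued. After passing to a subsequence, we may therefore assume the following for all $n$:
\begin{itemize}
\item the persistent pairings are nondegenerate at level $n$;
\item the pairing of each non-persistent pair matched at level $n+1$ vanishes at level $n$;
\item $\dim V_{n+1}^a>2\sum_b\dim V_n^b$ for all $a$.
\end{itemize}

Let $\hat K_n\subset\prod_a\GL(V_n^a)$ be the subgroup preserving the persistent pairings. Define $\hat X_n$ like $X_n$, but with orthogonality imposed only for persistent pairs. Then
\[X_n\subset\hat X_n\subset X_{n+1}.\]
We embed $\hat K_n$ in $\hat K_{n+1}$ by letting it act trivially on a complement of each $V_n^a$ in $V_{n+1}^a$. If $\{a,b\}$ is persistent, the complement is taken to be the annihilator of $V_n^b$. The limit $\bigcup_n\hat K_n$ is a finite product of groups $\GL(\infty)$, $\O(\infty)$, $\Sp(\infty)$, and $\X=\bigcup_n\hat X_n$ is the product of their quotients by large splitting parabolic subgroups.

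It remains to compare orbits. Each element of $G_n$ acts on $X_n$ as an element of $\hat K_n$. Conversely, an element of $\hat K_n$ preserves the restrictions of all pairings of level $n+1$, and each restriction is nondegenerate or zero. So it extends to automorphisms of the $V_{n+1}^a$ which preserve these pairings. The dimension condition leaves room to make all determinants equal to $1$. Hence this element acts on $\hat X_n$ as an element of $G_{n+1}$. The two ind-groups thus have the same orbits on every $\X^\ell$, and Theorem \ref{T4} is proved.

\section{Proof of Theorem \ref{T5}}
\label{S8}

\subsection{The finitary case}
Let $\mathfrak{a}=\lin{e,h,f}\subset\g$ be an $\mathfrak{sl}_2$-subalgebra attached to a long root, and let $A\subset\G$ be the corresponding subgroup. The eigenvalues of $\ad h$ lie in $\{0,\pm1,\pm2\}$, and the eigenspaces for $2$ and $-2$ are $\C e$ and $\C f$. Let $\pi:\g\to\mathfrak{a}$ be the $A$-equivariant projection.

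Consider a flag ind-variety $\G/\P$ with an adapted exhaustion. For large $n$, the subalgebra $\mathfrak{a}$ lies in a single simple ideal $\s_n\subset\g_n$, because all components of $e$ have eigenvalue $2$. These ideals exhaust $\g$, so $\s_n\not\subset\p_n$ for large $n$. Take a Borel subalgebra of $\g_n$ for which $h$ is dominant, and let $x\in G_n/P_n$ be its fixed point. Then $e,h\in\g_x$, while $f\notin\g_x$ since $f$ is a lowest root vector of $\s_n$. Thus $C:=Ax\cong\PP^1$. The eigenvalue $-2$ does not occur in $\g_x$, whence $\pi(\g_x)\subset\lin{e,h}\subset\g_x$. By equivariance, $\pi(\g_y)\subset\g_y$ for all $y\in C$.

For four flag ind-varieties, let $Z$ be the product of four such curves. We use Richardson's tangent space argument \cite{Ri}. Let $G_m\supset A$, and suppose that $\xi\in\g_m$ is tangent to $Z$ at $z=(z_i)$. Then $\xi\in\mathfrak{a}+\g_{z_i}$, so $\xi-\pi(\xi)\in\g_{z_i}$ for each $i$. Hence $\xi$ is tangent to $Az$ at $z$. It follows that every $A$-orbit in $G_mz\cap Z$ is open there, so there are finitely many of them. A $\G$-orbit thus meets $Z$ in at most countably many $A$-orbits. Since $\dim Z=4>\dim A$, part (a) follows.

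\subsection{The non-finitary case}
If $\G$ is not of diagonal type, part (b) follows from Theorem \ref{T3}, with $c=\infty$ on the indicator vectors of the sets $S\notin\Sigma$ and $c=1$ elsewhere. So we may assume that the exhaustion is diagonal.

We claim that each natural $\g_n$-module $V$ occurs with unbounded multiplicity in later natural modules. Suppose not. By duality, the multiplicity of $V^*$ is bounded too. Every natural $\g_m$-module embeds in a natural $\g_{m+1}$-module, so we can form a chain starting at $V$. Its union is a $\g$-module on which a simple ideal of $\g_n$ acts nontrivially by operators of finite rank. As $\g$ is simple, all of $\g$ acts faithfully by operators of finite rank. By Baranov's theorem \cite{Ba}, a simple complex Lie algebra of countably infinite dimension with such a module is $\mathfrak{sl}(\infty)$, $\mathfrak{so}(\infty)$, or $\mathfrak{sp}(\infty)$. This contradiction proves the claim.

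For a family of subspaces, write $\defect(U_i)_{i\in I}=\sum_i\dim U_i-\dim\sum_iU_i$. Below, $S$ runs over the minimal subsets which are not in $\Sigma$; they have at least two elements. Given a natural $\g_n$-module $V$, set
\[N_S:=\Big\{v\in V^S:\sum_{i\in S}v_i=0\Big\},\qquad E_S:=\Big(\bigoplus_{i\in S}V^S\Big)\Big/\Delta(N_S),\]
where $\Delta$ is the diagonal map, and let $E:=V^{\oplus\ell}\oplus\bigoplus_SE_S$. For a subspace $U\subset V$, let $\Phi_i(U)\subset E$ be the direct sum of the following spaces:
\begin{itemize}
\item the copy of $U$ in the $i$-th summand of $V^{\oplus\ell}$;
\item for each $S\ni i$, the image in $E_S$ of $\{v\in V^S:v_i\in U\}$, placed in the $i$-th summand.
\end{itemize}
The components in $E_S$ of the spaces $\Phi_i(U_i)$, $i\in I$, are independent if $S\not\subset I$. If $S\subset I$, their relations are given by the elements $v\in N_S$ with $v_i\in U_i$ for all $i\in S$. Hence
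\begin{equation}
\label{def}
\defect(\Phi_i(U_i))_{i\in I}=\sum_{S\subset I}\defect(U_i)_{i\in S}.
\end{equation}

The module $E$ is a multiple of $V$. By the claim and Lemma \ref{L-iso}\,(a), it embeds as an isotropic submodule in a natural module $V'$ of some $\g_m$, with $\dim E\leq\frac13\dim V'$. So $\Phi_i$ gives an equivariant injection of any Grassmannian $\Gr(u_i,V)$ in a Grassmannian $\Gr(u_i',V')$. Starting from $u_i=1$ and iterating, we obtain flag ind-varieties $\X_1,\ldots,\X_\ell$.

If $I\in\Sigma$, then by \eqref{def} the subspaces $\Phi_i(U_i)$, $i\in I$, are always independent. Any two such families are conjugate under $\GL(E)$, hence under $G_m$ by Lemma \ref{L-iso}\,(b). So $\prod_{i\in I}\X_i$ is a single orbit.

If $I=S$, then by \eqref{def} the defect is a well-defined $\G$-invariant function on $\prod_{i\in S}\X_i$. A family of nested subspaces has defect at least $\min_{i\in S}u_i$, and this minimum increases at each step. So the function is unbounded, and there are infinitely many orbits. Every $I\notin\Sigma$ contains some $S$, and the proof of Theorem \ref{T5} is complete.

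\end{document}
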